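\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{titlesec}

\titleformat*{\section}{\large\bfseries}
\titleformat*{\subsection}{\normalsize\bfseries}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{Maximality of the big transformation group and a topological version of Nagano's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be the big transformation group of a symmetric $R$-space of dimension at least two. We prove that $G$, together with any homeomorphism not belonging to it, generates a group which is $k$-transitive for every $k$. Moreover, every nontrivial $G$-invariant relation among finitely many points, such as lying on a circle, characterizes $G$, even among homeomorphisms between connected open sets. More generally, a group of homeomorphisms of a compact manifold of dimension at least two which contains a connected primitive Lie group is either a Lie group or, up to a finite covering, $k$-transitive for every $k$. This extends Nagano's theorem on transformation groups of compact symmetric spaces from Lie groups to arbitrary groups of homeomorphisms. We include examples for spheres, Grassmannians and compact Lie groups.
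\end{abstract}

\section{Introduction}

A symmetric $R$-space $M$ carries two geometries: that of its isometry group, and a looser one given by a noncompact simple Lie group $G$, the big transformation group. Conformal and projective geometry are the first examples. Nagano \cite{Nagano} showed that this situation is exceptional: apart from these spaces and their covers, the isometry group of an irreducible compact symmetric space lies in no Lie transformation group of larger dimension.

Many theorems describe $G$ as the group of maps preserving some structure on $M$. After the classical results on collinear and concyclic points, this was done for adjacency by Chow \cite{Chow}, for the arithmetic distance by Takeuchi \cite{Takeuchi}, and for fields of cones by Gindikin and Kaneyuki \cite{GK} and by Bertram \cite{Bertram}. Salvai \cite{Salvai} did it for the circles that Burstall, Donaldson, Pedit and Pinkall \cite{BP} defined on self dual spaces. Each proof is adapted to the structure at hand. Two questions lie behind all of them. Which structures characterize $G$? And is there any geometry between that of $G$ and mere topology?

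We answer both for structures given by relations among finitely many points. By Theorem \ref{Uno}, no such structure survives the addition to $G$ of a single homeomorphism. By Theorem \ref{Dos}, every nontrivial $G$-invariant one characterizes $G$, also locally. Theorem \ref{Tres} gives the underlying dichotomy for all compact primitive homogeneous spaces, and Theorem \ref{Cuatro} is Nagano's theorem for arbitrary groups of homeomorphisms. We assume no differentiability of the maps and no closedness of the groups, and the relations need not even be measurable.

For projective spaces there are algebraic theorems of this kind, valid for arbitrary bijections, by Kantor and McDonough \cite{KM}, Bogomolov and Rovinsky \cite{BR}, and Kaplan and Simon \cite{KS}. For the circle, Giblin and Markovic \cite{GM} classified the closed transitive groups of orientation preserving homeomorphisms containing a nonconstant path. For $S^{2}$, Kwakkel and Tal \cite{KT} studied the closed groups containing the rotations and proposed a list of them. Lakatos and Tal \cite{LT} proved that a group of orientation preserving diffeomorphisms of $S^{2}$ properly containing the M\"{o}bius group is $4$-transitive. As far as we know, Theorem \ref{Uno} is new already for that group. In the analytic category, the dichotomy is in the spirit of Cartan's classification of infinite primitive pseudogroups \cite{Cartan}, which we do not use.

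The idea of the proofs is as follows. Suppose that some orbit in $M^{k}$ is not open. By a dimension argument, modelled on one of Gleason and Palais \cite{GP}, it contains a locally compact set which no small isotopy in the group can leave. We touch this set with smooth hypersurfaces, as in the work of Bony and Brezis \cite{Bony, Brezis}. Each contact gives a linear inequality, with a quadratic error, for the displacements of $k$ points. Averaged over the Lie group, these inequalities become a mean value property, which forces smoothness. The smoothing effect of repeated averages goes back to Ragozin \cite{Ragozin}.

Next we give the definitions and the precise statements.

\subsection{Symmetric $R$-spaces and the big transformation group}

We follow \cite{BP, Salvai}. Let $\g$ be a noncompact real simple Lie algebra and let $\Inn(\g)$ be its connected adjoint group. An $R$\emph{-space} is a conjugacy class $M$ of proper parabolic subalgebras $\p$ of $\g$. It is \emph{symmetric} if the nilradical $\p^{\bot}$ is abelian. In this case the \emph{big transformation group} $G$ consists of the automorphisms of $\g$ preserving $M$. Its identity component is $\Inn(\g)$.

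A group acting on $M$ is $k$\emph{-transitive} if it is transitive on the ordered $k$-tuples of distinct points.

\begin{theorem}
\label{Uno}Let $M$ be a symmetric $R$-space with $\dim M\geq 2$ and let $f$ be a homeomorphism of $M$ which is not in $G$. Then the group generated by $\Inn(\g)$ and $f$ is $k$-transitive for every $k$.
\end{theorem}

\subsection{Invariant relations}

\noindent \textbf{Definitions. }A \emph{relation} on $M$ is an arbitrary subset $R$ of some $M^{k}$. It is \emph{trivial} if whether a tuple belongs to $R$ depends only on which of its entries are equal. A homeomorphism $f:U\rightarrow V$ between open subsets of $M$ \emph{preserves} $R$ if, for all $x_{1},\dots ,x_{k}\in U$,
\begin{equation*}
(x_{1},\dots ,x_{k})\in R\quad \Longleftrightarrow \quad (f(x_{1}),\dots ,f(x_{k}))\in R.
\end{equation*}

\begin{theorem}
\label{Dos}Let $M$ be a symmetric $R$-space with $\dim M\geq 2$ and let $R$ be a nontrivial relation on $M$ which is invariant by $\Inn(\g)$. Then any homeomorphism between connected open subsets of $M$ preserving $R$ is the restriction of an element of $G$.
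\end{theorem}

In particular, if $R$ is nontrivial and $G$-invariant, then $G$ is exactly the group of homeomorphisms of $M$ preserving $R$.

\subsection{Primitive actions and Nagano's theorem}

A smooth effective transitive action of a connected Lie group $L$ on $M$ is said to be \emph{primitive} if the isotropy subalgebras $\fl_{x}$ are maximal subalgebras of the Lie algebra $\fl$ of $L$. Examples are the $R$-spaces of maximal parabolic subalgebras, among them the symmetric ones, and the irreducible compact symmetric spaces.

\begin{theorem}
\label{Tres}Let $L$ be a connected Lie group acting primitively on a compact manifold $M$ with $\dim M\geq 2$, and let $H$ be any group of homeomorphisms of $M$ containing $L$. Then exactly one of the following assertions holds.

\smallskip

\emph{a)} $H$ is a semisimple Lie group with finitely many components acting smoothly on $M$.

\smallskip

\emph{b)} There is a finite covering $M\rightarrow M^{\prime }$, whose fibers are permuted by $H$, such that for every $k$ the group $H$ is transitive on the $k$-tuples of points lying in distinct fibers.
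\end{theorem}

\begin{theorem}
\label{Cuatro}Let $M$ be an irreducible compact Riemannian symmetric space with $\dim M\geq 2$, and let $H$ be any group of homeomorphisms of $M$ containing the identity component of the isometry group. Then exactly one of the following assertions holds.

\smallskip

\emph{a)} $H$ consists of isometries.

\smallskip

\emph{b)} $M$ is a finite cover of a symmetric $R$-space, and $H$ is a noncompact Lie group consisting of lifts of elements of its big transformation group.

\smallskip

\emph{c)} $H$ is as in Theorem \emph{\ref{Tres} b)}.
\end{theorem}

\noindent \textbf{Remark. }These theorems concern finite configurations. We do not decide whether the uniform closure of the group in Theorem \ref{Uno} contains every diffeomorphism isotopic to the identity.

\section{Preliminaries}

Throughout this section $L$ is a connected Lie group acting primitively on a compact manifold $M$ of dimension $n\geq 2$. We regard $\fl$ as a Lie algebra of vector fields. We fix a point $o\in M$ and an auxiliary Riemannian metric, and call $L_{0}$ the identity component of the isotropy group at $o$. For $g\in L$ and a vector field $X$ we write $(g^{\ast }X)(x)=(dg_{x})^{-1}X(gx)$.

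\subsection{Twin points and primitive Lie algebras}

The subalgebra $\fl_{o}$ is its own normalizer. Otherwise it would be an ideal, and by maximality it would have codimension one. Two points $x,y\in M$ are said to be \emph{twins} if $\fl_{x}=\fl_{y}$. Thus the classes of twins are the fibers of a finite covering, namely $x\mapsto \fl_{x}$. In an $R$-space, twins are equal.

Let $M^{(k)}\subset M^{k}$ be the set of tuples in which no two entries are twins. It is the complement of finitely many closed submanifolds of codimension $n\geq 2$, so it is open, dense and connected.

\begin{lemma}
\label{smoothing}Let $N=\dim L$ and let $a_{1},\dots ,a_{N}\in L$ be such that no $a_{i}o$ is a twin of $o$. Then the map
\begin{equation*}
(L_{0})^{N}\rightarrow L,\qquad (m_{1},\dots ,m_{N})\mapsto m_{1}a_{1}m_{2}a_{2}\cdots m_{N}a_{N},
\end{equation*}
is a submersion almost everywhere. Hence it sends absolutely continuous measures to absolutely continuous measures.
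\end{lemma}

\noindent \textit{Proof. }Let $r_{p}$ be the maximal rank of the analytic map $\Phi _{p}=m_{p}a_{p}\cdots m_{N}a_{N}$. Then $r_{p-1}\geq r_{p}$ and $r_{N}=\dim L_{0}\geq 1$. It suffices to see that $r_{p-1}=r_{p}$ implies $r_{p}=N$.

Take an open set on which $\Phi _{p}$ is a submersion onto a submanifold $\Sigma $ of dimension $r_{p}$. Varying $m_{p}$, we see that the right invariant vector fields given by $\fl_{o}$ are tangent to $\Sigma $. If $r_{p-1}=r_{p}$, they are also tangent to $a_{p-1}\Sigma $, that is, those given by $\Ad(a_{p-1})^{-1}\fl_{o}$ are tangent to $\Sigma $. These two distinct maximal subalgebras generate $\fl$. Hence $\Sigma $ is open. \hfill $\square $

\bigskip

The next lemma is well known. For symmetric spaces it is essentially Nagano's theorem.

\begin{lemma}
\label{primitive}Let $\h\supset \fl$ be a finite dimensional Lie algebra of smooth vector fields on $M$. Then $\h$ is semisimple and its isotropy subalgebras $\h_{x}$ are maximal. If $\h$ is not compact, then it is simple and the $\h_{x}$ are parabolic.
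\end{lemma}

\noindent \textit{Proof. }Since $\h=\fl+\h_{x}$, the subalgebra $\h_{x}$ is maximal, and so it is its own normalizer. It contains no nonzero ideal of $\h$. The $\h_{x}$ form a compact invariant subset of a Grassmannian of $\h$, and a connected group which is triangular over $\R$ has a fixed point in any such set \cite{Vinberg}. Thus every subalgebra of $\h$ with triangular adjoint action lies in some $\h_{x}$. Applied to abelian ideals, this shows that $\h$ is semisimple.

If $\h$ is not compact, some $\h_{x}$ contains an Iwasawa subalgebra $\mathfrak{a}+\mathfrak{n}$. If the algebraic subalgebra $\h_{x}$ had trivial unipotent radical, the Killing form of $\h$ would be nondegenerate on it. Being stable by $\mathfrak{a}$, it would then contain all the root spaces, and so the nonzero ideal they generate. Hence its unipotent radical is not trivial. By the Borel--Tits theorem \cite{BT} it lies in a proper parabolic subalgebra, and it equals it by maximality. Finally, a maximal parabolic subalgebra contains all simple ideals but one, so $\h$ is simple. \hfill $\square $

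\subsection{Plaques and their normals}

\noindent \textbf{Definition. }Let $O$ be any subset of a manifold $Y$. A nonempty locally compact subset $A$ of $O$ is a \emph{plaque} of $O$ if the following holds. Let $B\subset Y$ be open with $C=A\cap \overline{B}$ compact, and let $\varphi _{t}:C\rightarrow O$, $0\leq t\leq 1$, be a homotopy from the inclusion to an injective map. Then
\begin{equation}
\varphi _{1}(C)\setminus Q=C\setminus Q,\qquad \text{where }Q=\bigcup\nolimits_{t}\varphi _{t}(C\setminus B).  \label{plaque}
\end{equation}

\begin{lemma}
\label{existence}Every nonempty subset $O$ of a manifold has a plaque.
\end{lemma}

\noindent \textit{Proof. }We use Alexander--Spanier cohomology with compact supports and coefficients in $\mathbb{Z}/2$; see \cite{Bredon}. Let $d$ be the largest integer such that $H_{c}^{d}(Z)\neq 0$ for some locally compact $Z\subset O$. It exists, since these groups vanish above the dimension of the manifold. By the maximality of $d$, for any locally compact $Z\subset O$ and any open subset $Z^{\prime }$ of $Z$ the sequence
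\begin{equation}
H_{c}^{d}(Z^{\prime })\rightarrow H_{c}^{d}(Z)\rightarrow H_{c}^{d}(Z\setminus Z^{\prime })\rightarrow 0  \label{exact}
\end{equation}
is exact. For the same reason, the Mayer--Vietoris sequence shows that $H_{c}^{d}(Z)$ is spanned by the images of the groups $H_{c}^{d}(Z_{\alpha })$, for any open cover $\{Z_{\alpha }\}$ of $Z$.

Choose such a set $Z$ with a nonzero linear functional $\mu $ on $H_{c}^{d}(Z)$. Let $A$ be the \emph{support} of $\mu $, that is, the closed set of points of $Z$ such that $\mu $ is nonzero on the image of $H_{c}^{d}(Z^{\prime })$ for every open neighborhood $Z^{\prime }$. By the preceding paragraph, $\mu $ vanishes on the image of $H_{c}^{d}(Z\setminus A)$. Hence $A\neq \emptyset $ and $\mu $ descends to a functional on $H_{c}^{d}(A)$ whose support is all of $A$.

Let $B$, $C$, $\varphi _{t}$ and $Q$ be as in the definition, and consider the compact set $P=\bigcup_{t}\varphi _{t}(C)\subset O$. The maps of pairs $\varphi _{0},\varphi _{1}:(C,C\setminus B)\rightarrow (P,Q)$ are homotopic, so they induce the same map $H_{c}^{d}(P\setminus Q)\rightarrow H_{c}^{d}(A\cap B)$. Composing with $\mu $ we get a functional $\mu ^{\prime }$ on $H_{c}^{d}(P\setminus Q)$. Let $t\in \{0,1\}$ and let $V$ be open in $P\setminus Q$. Then $\varphi _{t}$ embeds $\varphi _{t}^{-1}(V)$ as a closed subset of $V$, so $H_{c}^{d}(V)\rightarrow H_{c}^{d}(\varphi _{t}^{-1}(V))$ is onto by (\ref{exact}). Thus $\mu ^{\prime }$ is nonzero on the image of $H_{c}^{d}(V)$ if and only if $V$ meets $\varphi _{t}(C)$. Therefore both sides of (\ref{plaque}) equal the support of $\mu ^{\prime }$. \hfill $\square $

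\bigskip

\noindent \textbf{Definition. }A covector $\lambda \in T_{a}^{\ast }Y$ is a \emph{normal} to $A$ at $a\in A$ if $\lambda =d\psi _{a}$ for a smooth function $\psi $ whose restriction to $A$ has a local maximum at $a$.

\begin{lemma}
\label{tangent}Let $A$ be a plaque and let $V$ be a smooth vector field on an open set $U\subset Y$ such that $\lambda (V)\leq 0$ for all normals $\lambda $ at points of $A\cap U$. Then the integral curve through any $a\in A\cap U$ stays in $A$ for small times of both signs, and $\lambda (V)=0$ for all those normals.
\end{lemma}

\noindent \textit{Proof. }We may suppose that $U$ is an open subset of a Euclidean space in which $A\cap U$ is closed. For positive times we recall the argument of \cite{Bony, Brezis}. Let $y(t)$ be an integral curve starting in $A$ and let $\rho (t)$ be the square of its distance to $A$. If $b\in A$ is a nearest point to $y=y(t)$, then $\langle y-b,\cdot \rangle $ is a normal at $b$. Hence the upper right derivative of $\rho $ is at most
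\begin{equation*}
2\langle y-b,V(y)\rangle \leq 2\langle y-b,V(y)-V(b)\rangle \leq \text{const}\cdot \rho .
\end{equation*}
So $\rho =0$, and the curve stays in $A$ for as long as it stays in $U$.

Now apply (\ref{plaque}) to the flow $\varphi _{t}$ of $V$ for $0\leq t\leq \tau $, where $B$ is a small ball centered at $a$. If $\tau $ is small, then $a\notin Q$. Hence $a\in \varphi _{\tau }(C)$, that is, $\varphi _{-\tau }(a)\in A$. The last assertion follows from the definition of a normal. \hfill $\square $

\subsection{Small motions}

Let $\mathcal{P}$ be a family of homeomorphisms between open subsets of $M$ which contains $L$ and is closed under composition, inversion and restriction to open sets. An element of $\mathcal{P}$ acts on the tuples whose entries lie in its domain, and this divides each $M^{k}$ into orbits. An orbit is either open or has empty interior.

We say that $\mathcal{P}$ is \emph{constrained} if, for some $k$, some orbit meeting $M^{(k)}$ is not open. If $\mathcal{P}$ is not constrained, then each $M^{(k)}$, being connected, lies in a single orbit.

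In the rest of this section $\mathcal{P}$ is constrained. We fix such an orbit, call $O$ its intersection with $M^{(k)}$, and choose a plaque $A$ of $O$. A vector field $X$ on $M$ induces one on $M^{k}$, so a normal $\lambda =(\nu _{1},\dots ,\nu _{k})$ at $(x_{1},\dots ,x_{k})\in A$ gives the functional
\begin{equation*}
\lambda (X)=\nu _{1}(X(x_{1}))+\dots +\nu _{k}(X(x_{k})).
\end{equation*}
Let $\mathcal{N}$ be the collection of all the functionals $X\mapsto \lambda (g^{\ast }X)$, where $\lambda $ is a normal and $g\in L$. We call $gx_{1},\dots ,gx_{k}$ the \emph{base points} of such a functional, and say that it is \emph{based in} $W$ if all of them lie in $W$. For an open set $W\subset M$, let $E(W)$ be the space of continuous vector fields on $W$ annihilated by all the elements of $\mathcal{N}$ based in $W$.

\medskip

\noindent \textbf{Definition. }A $\delta $\emph{-motion} of $W$ is the final map $h=h_{1}$ of a homotopy $h_{t}:W\rightarrow M$ such that $h_{0}=\id$, each $h_{t}$ is in $\mathcal{P}$, and each $h_{t}$ moves every point a distance at most $\delta $. For small $\delta $, its \emph{displacement} is the vector field $D_{h}(x)=\exp _{x}^{-1}(h(x))$.

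\begin{lemma}
\label{normals}\emph{a)} Let $\lambda \in \mathcal{N}$ be based in $W$. There exist $\delta ,C>0$ and a neighborhood of the identity in $L$ such that
\begin{equation*}
\lambda (g^{\ast }D_{h})\leq C\sup\nolimits_{W}|D_{h}|^{2}
\end{equation*}
for all $g$ in that neighborhood and all $\delta $-motions $h$ of $W$.

\smallskip

\emph{b)} There exist $\lambda _{1},\dots ,\lambda _{s}\in \mathcal{N}$ having $o$ as a base point, whose components $\omega _{1},\dots ,\omega _{s}$ at $o$ generate $T_{o}^{\ast }M$ as a convex cone.
\end{lemma}

\noindent \textit{Proof. }a) The images of $A$ under $L$ are also plaques of $O$, so we may suppose that $\lambda =d\psi _{a}$ is a normal at $a\in A$. If $\delta $ is small and $g$ is near the identity, the maps $g^{-1}h_{t}g$ give a small homotopy, within $O$, of a fixed compact neighborhood of $a$ in $A$. By (\ref{plaque}), $a^{\prime }=g^{-1}hg(a)\in A$, and so $\psi (a^{\prime })\leq \psi (a)$. In coordinates, $a^{\prime }=a+(g^{\ast }D_{h})(a)+O(\sup |D_{h}|^{2})$. Taylor's formula gives the inequality.

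b) For $1\leq i\leq k$, let $C_{i}\subset T_{o}^{\ast }M$ be the convex cone generated by the covectors $\nu _{i}\circ dg_{o}$, where $(\nu _{1},\dots ,\nu _{k})$ is a normal at some $(x_{1},\dots ,x_{k})\in A$ and $go=x_{i}$. It suffices to see that $C_{i}=T_{o}^{\ast }M$ for some $i$.

Otherwise, for each $i$ there is a nonzero $w_{i}\in T_{o}M$ on which $C_{i}$ is nonpositive. For any local section $\sigma $ of the map $g\mapsto go$, consider the vector field $x\mapsto d(\sigma (x))_{o}w_{i}$, acting on the $i$-th entry only. It satisfies the hypothesis of Lemma \ref{tangent}, so its flow locally preserves $A$. For each $i$ these fields span a nonzero $L$-invariant distribution on the $i$-th factor, which is bracket generating because $\fl_{o}$ is maximal. By the Chow--Rashevskii theorem, $A$ has nonempty interior in $M^{k}$. This contradicts the choice of $O$. \hfill $\square $

\bigskip

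The following compactness property is the main step of the proofs.

\begin{proposition}
\label{compact}There is a finite set $S\subset M$ with the following property. Let $W$ be an open set such that each $x\in W$ equals $go$ for some $g\in L$ with $gS\subset W$. Let $h_{j}$ be $\delta _{j}$-motions of $W$ with $\delta _{j}\rightarrow 0$, and let $\varepsilon _{j}>0$ satisfy $\sup |D_{h_{j}}|\leq \varepsilon _{j}\leq \delta _{j}$. Then a subsequence of $X_{j}=D_{h_{j}}/\varepsilon _{j}$ converges locally uniformly to an element of $E(W)$.

Moreover, $E(M)$ is finite dimensional and consists of smooth vector fields.
\end{proposition}

\noindent \textit{Proof. }Passing to a subsequence, $X_{j}$ converges to some $X$ in the weak-$\ast $ topology of $L^{\infty }(W)$.

\smallskip

\emph{The inequalities become equations.} Let $\lambda $ be a normal at $a\in A$. On the open set of those $g\in L$ with $ga\in W^{k}$, consider
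\begin{equation*}
F_{j}(g)=\lambda (g^{\ast }X_{j}),\qquad F(g)=\lambda (g^{\ast }X).
\end{equation*}
Since the maps $g\mapsto gx$ are submersions, $F$ is defined almost everywhere and $F_{j}\rightarrow F$ locally in the weak-$\ast $ sense. By Lemma \ref{normals} a), locally $F_{j}\leq C\varepsilon _{j}$ for large $j$. Hence $F\leq 0$ almost everywhere.

Let $\chi \geq 0$ be a smooth function with compact support in that open set. The average $X^{\chi }=\int g^{\ast }X\,\chi (g)\,dg$ is a smooth vector field near the entries of $a$. What we have just proved holds for every normal $\lambda ^{\prime }$ at every point of $A$ near $a$, so $\lambda ^{\prime }(X^{\chi })\leq 0$. By Lemma \ref{tangent}, $\int F\chi =\lambda (X^{\chi })=0$. Therefore
\begin{equation}
F=0\text{ a.e.},\qquad F_{j}^{+}\rightarrow 0\text{ locally uniformly},\qquad F_{j}\rightarrow 0\text{ in }L_{\text{loc}}^{1},  \label{F}
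\end{equation}
where $F_{j}^{+}=\max (F_{j},0)$. The last assertion follows from the other two, since $|F_{j}|=2F_{j}^{+}-F_{j}$. By translation, (\ref{F}) holds for every $\lambda \in \mathcal{N}$.

\smallskip

\emph{A mean value property.} To a vector field $Z$ we associate the function $u(g)=(g^{\ast }Z)(o)$, with values in $T_{o}M$. For the functionals of Lemma \ref{normals} b) we can write
\begin{equation*}
\lambda _{r}(g^{\ast }Z)=\omega _{r}(u(g))+\sum_{b\in \Delta }\nu _{r,b}(u(gb)).
\end{equation*}
Here $\nu _{r,b}\in T_{o}^{\ast }M$, and $\Delta \subset L$ is a finite set such that $\Delta o$ consists of the base points of the $\lambda _{r}$ other than $o$. No point of $\Delta o$ is a twin of $o$. With $N=\dim L$, we define
\begin{equation*}
S=\{b_{1}\cdots b_{p}\,o\mid b_{i}\in \Delta ,\ 0\leq p\leq 2N\}.
\end{equation*}

Fix $g_{0}\in L$ with $g_{0}S\subset W$. Let $dm$ be a smooth probability measure on $L_{0}$ supported in a small compact neighborhood of the identity, and set $\Phi _{r}(g)=\int \lambda _{r}((gm)^{\ast }Z)\,dm$. Since $u(gm)=(dm_{o})^{-1}u(g)$, where $dm_{o}$ is the differential of $m$ at $o$, we have
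\begin{equation}
\Phi _{r}(g)=\bar{\omega}_{r}(u(g))+\sum_{b\in \Delta }\int \nu _{r,b}(u(gmb))\,dm,  \label{average}
\end{equation}
for certain covectors $\bar{\omega}_{r}$ close to the $\omega _{r}$. They still generate $T_{o}^{\ast }M$ as a convex cone. So there are $c_{r}\in T_{o}M$ with $w=\sum_{r}\bar{\omega}_{r}(w)c_{r}$ for all $w\in T_{o}M$, and also $|w|\leq C\max_{r}\bar{\omega}_{r}(w)$. Hence (\ref{average}) gives
\begin{equation}
u=Tu+\sum\nolimits_{r}\Phi _{r}c_{r},\qquad |u|\leq C\,T_{0}|u|+C\max\nolimits_{r}\Phi _{r}^{+},  \label{mean}
\end{equation}
where, for certain endomorphisms $\Theta _{b}$ of $T_{o}M$,
\begin{equation*}
Tu(g)=\sum_{b\in \Delta }\int \Theta _{b}\,u(gmb)\,dm,\qquad T_{0}v(g)=\sum_{b\in \Delta }\int v(gmb)\,dm.
\end{equation*}
By Lemma \ref{smoothing}, both $T^{N}$ and $T_{0}^{N}$ have the form $v\mapsto \int \kappa (g^{-1}l)v(l)\,dl$, with $\kappa $ integrable and of compact support. Translation is continuous in $L^{1}$. Therefore these two operators send locally bounded families to equicontinuous ones, and locally bounded sequences tending weak-$\ast $ to zero to sequences tending to zero locally uniformly.

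\smallskip

\emph{Uniform convergence.} We apply (\ref{mean}) to $Z=X_{j}-X$, with associated function $u_{j}$. All relations are understood almost everywhere. By (\ref{F}), the corresponding functions $\Phi _{r}$ tend to zero in $L_{\text{loc}}^{1}$, and their positive parts tend to zero locally uniformly. By the choice of $S$, if the support of the measure is small, the following two iterations involve only values of $Z$ on a compact subset of $W$.

Iterating the identity in (\ref{mean}) $N$ times, we see that $u_{j}-T^{N}u_{j}$, and hence $u_{j}$, tends to zero in $L^{1}$ on a neighborhood of $g_{0}\Delta ^{N}$. Iterating the inequality $N$ times, we then obtain
\begin{equation*}
|u_{j}|\leq C^{N}T_{0}^{N}|u_{j}|+o(1)\rightarrow 0
\end{equation*}
in $L^{\infty }$ on a neighborhood of $g_{0}$. Thus the continuous fields $X_{j}$ converge uniformly near $g_{0}o$, which is an arbitrary point of $W$. So $X$ is continuous, and $X\in E(W)$ by (\ref{F}).

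\smallskip

Finally, if $Z\in E(M)$, then $u=T^{N}u$ by (\ref{mean}). So the unit ball of $E(M)$ for the supremum norm is equicontinuous, and $E(M)$ is finite dimensional. The group $L$ acts on it continuously, hence smoothly, and so $Z(go)=dg_{o}((g^{\ast }Z)(o))$ depends smoothly on $g$. \hfill $\square $

\section{Proofs of the theorems}

\noindent \textit{Proof of Theorem \ref{Tres}. }The two assertions exclude each other, since a Lie group with finitely many components has no open orbit in $M^{k}$ for large $k$. Let $H_{1}$ be the normal subgroup of $H$ generated by $L$, and let $\mathcal{P}$ consist of the restrictions of the elements of $H_{1}$.

\smallskip

Suppose first that $\mathcal{P}$ is constrained. We prove a). Given $f\in H$ and a nonzero $Y\in \fl$, consider the continuous flow $\varphi _{t}=f\exp (tY)f^{-1}$. We claim that it is the flow of an element of $E(M)$.

Take positive numbers $t_{j}\rightarrow 0$ and let $\varepsilon _{j}=\sup |D_{\varphi _{t_{j}}}|$, which is positive for large $j$. By Proposition \ref{compact} we may suppose that $D_{\varphi _{t_{j}}}/\varepsilon _{j}$ converges uniformly to a smooth field $V\in E(M)$ with $\sup |V|=1$. We may also suppose that $t_{j}/\varepsilon _{j}\rightarrow c\in \lbrack 0,\infty ]$. Let $\psi _{s}$ be the flow of $V$. The uniform distance between $\varphi _{t_{j}}$ and $\psi _{\varepsilon _{j}}$ is $o(\varepsilon _{j})$, and $\psi _{s}$ has Lipschitz constant at most $e^{Cs}$. Adding up the errors, as in Euler's method, we get for each $s>0$ that
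\begin{equation*}
(\varphi _{t_{j}})^{\lfloor s/\varepsilon _{j}\rfloor }\rightarrow \psi _{s}\quad \text{uniformly.}
\end{equation*}
If $c=\infty $, then $\varphi _{t}=\lim (\varphi _{t_{j}})^{\lfloor t/t_{j}\rfloor }$ moves points at most $\lim t\varepsilon _{j}/t_{j}=0$ for every $t>0$, which is impossible. Hence $c$ is finite and $\psi _{s}=\varphi _{cs}$. Since $V\neq 0$, we have $c\neq 0$, and the claim follows.

Given $x\in M$, choose $Y_{1},\dots ,Y_{n}\in \fl$ spanning $T_{x}M$. By the claim,
\begin{equation*}
f(\exp (t_{1}Y_{1})\cdots \exp (t_{n}Y_{n})x)
\end{equation*}
is obtained by applying $n$ smooth flows to $f(x)$, and so it is a smooth function of $(t_{1},\dots ,t_{n})$. Therefore $H$ consists of diffeomorphisms.

Let $\h\subset E(M)$ be the span of the spaces $f_{\ast }\fl$, with $f\in H$. It is finite dimensional and $H$-invariant. It is a Lie algebra, because it is spanned by fields whose flows lie in $H$ and hence preserve it. The corresponding connected Lie group is generated by those flows, so it is $H_{1}$. By Lemma \ref{primitive}, $H_{1}$ is semisimple and acts primitively. An element of the kernel of $H\rightarrow \operatorname{Aut}(\h)$ commutes with $H_{1}$. So it is determined by the image of $o$, which is a twin of $o$. Thus the kernel is finite. Since $\Inn(\h)$ has finite index in $\operatorname{Aut}(\h)$, the group $H_{1}$ has finite index in $H$. This proves a).

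\smallskip

Suppose now that $\mathcal{P}$ is not constrained, so that each $M^{(k)}$ lies in one orbit of $H_{1}$. Write $x\approx y$ if $hx$ and $hy$ are twins for all $h\in H_{1}$. This is an $H_{1}$-invariant equivalence relation with finite classes, and so $M\rightarrow M^{\prime }=M/\!\approx $ is a finite covering. We show that a tuple of pairwise inequivalent points can be moved into $M^{(k)}$ by $H_{1}$.

Suppose that two of its entries $x,y$ are twins. Every element of $H_{1}$ is joined to the identity by an isotopy in $H_{1}$. So there is such an isotopy $h_{t}$ with $h_{1}x$ and $h_{1}y$ not twins. Let $\tau $ be the infimum of the $t$ for which $h_{t}x$ and $h_{t}y$ are not twins. The pairs of twins form a finite cover of $M$, whose components are orbits of $L$. Hence some $g\in L$ satisfies $gx=h_{\tau }x$ and $gy=h_{\tau }y$. For suitable $t$ near $\tau $, the map $g^{-1}h_{t}h_{\tau }^{-1}g$ is as close to the identity as we wish and sends $x,y$ to points which are not twins. It decreases the number of pairs of twins in the tuple, and we repeat the process.

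Thus $H_{1}$ is transitive on the $k$-tuples of pairwise inequivalent points. In particular, the inequivalent pairs form the only open orbit of $H_{1}$ in $M^{2}$. Since $H$ normalizes $H_{1}$, it preserves $\approx $. This proves b). \hfill $\square $

\bigskip

\noindent \textit{Proof of Theorem \ref{Cuatro}. }Let $L$ be the identity component of the isometry group. Since $\fl_{o}$ acts irreducibly on $T_{o}M$, the action is primitive. By Theorem \ref{Tres} we may suppose that $H$ is a Lie group with finitely many components and semisimple Lie algebra $\h$.

If $\h$ is compact, so is $H$, and it preserves a Riemannian metric. This metric is $L$-invariant, hence a multiple of the given one, and a) holds. Otherwise, by Lemma \ref{primitive}, $\h$ is simple and $x\mapsto \h_{x}$ is an $H$-equivariant finite covering onto an $R$-space of $\h$. As $\h_{o}$ acts irreducibly on $\h/\h_{o}$, the grading defined by this parabolic subalgebra has only the degrees $-1,0,1$. So the $R$-space is symmetric and b) holds. \hfill $\square $

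\bigskip

\noindent \textit{Proof of Theorem \ref{Dos}. }Let $L=\Inn(\g)$ and let $\mathcal{P}$ be the family of all homeomorphisms between open subsets of $M$ preserving $R$. If $\mathcal{P}$ were not constrained, any two tuples with the same pattern of equal entries would lie in the same orbit, and $R$ would be trivial. So $\mathcal{P}$ is constrained.

By stereoprojection \cite{BP} we identify a dense open subset of $M$ with $\R^{n}$, with $o=0$. In this chart $\g=\g_{-1}\oplus \g_{0}\oplus \g_{1}$, where the summands consist of homogeneous polynomial vector fields of degrees $0$, $1$ and $2$. The first one contains all the constant fields. The second one generates a connected linear group $G_{0}$, which contains the positive homotheties and acts irreducibly on $\R^{n}$. Let $B_{r}$ be the open ball of radius $r$ centered at $0$. We take the auxiliary metric to be Euclidean on $B_{2}$, so that $D_{h}=h-\id$ for small motions of $B_{1}$.

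A generic element of $L$ takes a given finite set into $\R^{n}$. Composing it with homotheties and translations, we see that Proposition \ref{compact} applies to $W=B_{1}$.

\smallskip

\emph{Step 1: $E(B_{1})\subset \g$.} Choose $\lambda \in \mathcal{N}$ of the form $\lambda (X)=\sum_{i}\nu _{i}(X(b_{i}))$, with distinct $b_{i}\in \R^{n}$, $b_{1}=0$ and $\nu _{1}\neq 0$. Let $X\in E(B_{1})$ and $g\in G_{0}$. Since $\mathcal{N}$ is invariant by $L$,
\begin{equation*}
\sum\nolimits_{i}\nu _{i}\left( g^{-1}X(x+t\,gb_{i})\right) =0
\end{equation*}
for $x\in B_{1}$ and small $t>0$. We apply the operator $\prod_{i\geq 2}(\partial _{t}-\partial _{gb_{i}})$ in the sense of distributions, where $\partial _{v}$ is the derivative with respect to $x$ in the direction $v$. It annihilates all the terms but the first. Hence
\begin{equation}
\partial _{gb_{2}}\cdots \partial _{gb_{k}}\,\nu _{1}(g^{-1}X)=0\qquad \text{for all }g\in G_{0}.  \label{pde}
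\end{equation}

The symbol of this system is injective at every nonzero complex covector $\xi $. Indeed, let $w\in \mathbb{C}^{n}$ satisfy $\xi (gb_{2})\cdots \xi (gb_{k})\,\nu _{1}(g^{-1}w)=0$ for all $g$. The factors are analytic on the connected group $G_{0}$, so one of them vanishes identically. By irreducibility it is the last one, and $w=0$. Thus the quotient of $\mathbb{C}[\xi ]^{n}$ by the submodule generated by the equations (\ref{pde}) is supported at $\xi =0$. By the Nullstellensatz, that submodule contains all the monomials of some degree $d$. Hence $E(B_{1})$ consists of polynomial fields of degree less than $d$.

Differentiating $\lambda ^{\prime }(\exp (tY)^{\ast }X)=0$, for $\lambda ^{\prime }\in \mathcal{N}$ based in $B_{1}$ and $Y\in \g$, we see that $E(B_{1})+\g$ is a finite dimensional $\g$-module. By Weyl's theorem, $\g$ has an invariant complement in it. If this complement were not zero, repeated brackets with constant fields would produce in it a nonzero constant field, which is in $\g$. So it is zero.

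\smallskip

\emph{Step 2: There exist $\delta _{0},C>0$ such that for any $\delta $-motion $h$ of $B_{1}$ with $\delta \leq \delta _{0}$ there is $\gamma \in L$, at distance at most $C\delta $ from the identity, with $|h(x)-\gamma (x)|\leq C\delta |x|^{4}$ on $B_{1}$.}

Let $h_{t}$ be the homotopy defining $h$ and let $Y_{t}$ be the orthogonal projection of $h_{t}-\id$ onto $\g$ in $L^{2}(B_{1/2})$. Then $Y_{t}$ is continuous in $t$, $Y_{0}=0$ and $|Y_{t}|\leq C\delta $. If $\delta _{0}$ is small enough, then
\begin{equation}
|\exp (-Y_{t})h_{t}(x)-x|\leq \delta /64\qquad \text{for all }x\in B_{1/2}\text{ and all }t.  \label{improve}
\end{equation}
Indeed, take a sequence of counterexamples with $\delta \rightarrow 0$. By Proposition \ref{compact} and Step 1, along a subsequence $(h_{t}-\id)/\delta $ converges uniformly on $B_{1/2}$ to an element of $\g$. Then $Y_{t}/\delta $ has the same limit, and the left hand side of (\ref{improve}) is $o(\delta )$, a contradiction.

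Let $\eta \in L$ be the homothety $x\mapsto x/2$ and let $g_{0}=\exp Y_{1}$. By (\ref{improve}), $h^{(1)}=\eta ^{-1}g_{0}^{-1}h\eta $ is a $(\delta /32)$-motion of $B_{1}$. Iterating, we obtain $(32^{-j}\delta )$-motions $h^{(j)}$ of $B_{1}$ and elements $g_{j}=\exp (O(32^{-j}\delta ))$ of $L$ such that
\begin{equation*}
h=\gamma _{j}\,\eta ^{j}h^{(j)}\eta ^{-j}\ \text{ on }B_{2^{-j}},\qquad \gamma _{j}=g_{0}\,(\eta g_{1}\eta ^{-1})\cdots (\eta ^{j-1}g_{j-1}\eta ^{1-j}).
\end{equation*}
The operator $\Ad(\eta )$ is diagonalizable with eigenvalues $\frac{1}{2},1,2$. Hence $\eta ^{j}g_{j}\eta ^{-j}=\exp (O(16^{-j}\delta ))$, and $\gamma _{j}$ converges to some $\gamma $ with error $O(16^{-j}\delta )$. Thus $|h-\gamma |=O(16^{-j}\delta )$ on $B_{2^{-j}}$, as required.

\smallskip

\emph{Step 3: For small $\delta $, any $\delta $-motion $h$ of $B_{1}$ coincides on $B_{1/2}$ with an element of $L$ at distance $O(\delta )$ from the identity.}

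We apply Step 2, after a translation and a homothety, to the ball of radius $1/2$ centered at each $x\in B_{1/2}$. We get $\gamma _{x}\in L$, at distance $O(\delta )$ from the identity, with $|h(y)-\gamma _{x}(y)|\leq C|y-x|^{4}$. Let $\rho =|x-x^{\prime }|$ be small and write $\gamma _{x}^{-1}\gamma _{x^{\prime }}=\exp Y$. This map moves the points of the ball of radius $\rho $ centered at $x$ by $O(\rho ^{4})$.

On the other hand, $Y$ is small and is a polynomial field of degree at most two. So the $2$-jet of $\exp Y-\id$ at $x$ has norm at least $c|Y|$, while its third derivatives are $O(|Y|)$. Hence some point of that ball is moved at least $c^{\prime }\rho ^{2}|Y|$, with $c^{\prime }>0$. Therefore $|Y|=O(\rho ^{2})$, and $x\mapsto \gamma _{x}$ is constant. Since $h(x)=\gamma _{x}(x)$, the assertion follows.

\smallskip

Now let $f:U\rightarrow V$ be as in the statement and let $x_{0}\in U$. Composing with an element of $L$, we may suppose that $f(x_{0})=0$ and $B_{2}\subset V$. For $g\in L$ near the identity, $fgf^{-1}$ is a small motion of $B_{1}$. By Step 3 it coincides on $B_{1/2}$ with some $\theta (g)\in L$, which is unique by analyticity. The map $\theta $ is a continuous injective local homomorphism, so its differential is an automorphism $\alpha $ of $\g$.

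For $\p\in M$ near $x_{0}$ we have $f(g\p)=\theta (g)f(\p)$. Hence $\alpha $ sends the isotropy subalgebra at $\p$, which is $\p$ itself, into the one at $f(\p)$. By dimension, $\alpha (\p)=f(\p)$. Thus $\alpha \in G$ and $f=\alpha $ near $x_{0}$. Since $U$ is connected and $G$ acts analytically, the same $\alpha $ serves on all of $U$. \hfill $\square $

\bigskip

\noindent \textit{Proof of Theorem \ref{Uno}. }If the group were not $k$-transitive, the orbit of a $k$-tuple of distinct points would be a nontrivial relation, invariant by $\Inn(\g)$ and preserved by $f$. By Theorem \ref{Dos}, $f$ would belong to $G$. \hfill $\square $

\section{Examples}

\subsection{Circles and other figures}

Let $M$ be a self dual symmetric $R$-space of dimension $n\geq 2$. A circle is determined by three pairwise opposite points \cite{BP}. So the $k$-tuples of points lying on a common circle depend on at most $3n+k$ parameters, and for large $k$ they form a null set. This relation is therefore nontrivial, and by Theorem \ref{Dos} any homeomorphism between connected open sets preserving it extends to an element of $G$. For global diffeomorphisms sending circles to circles, this conclusion is Theorem 1 of \cite{Salvai}.

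Circles play no special role here. Let $M$ be any symmetric $R$-space of dimension $n\geq 2$, and let $\Sigma \subset M$ be any $C^{1}$ submanifold of dimension $s$, with $0<s<n$. The $k$-tuples contained in some $g\Sigma $, with $g\in G$, form a null set as soon as $k(n-s)>\dim \g$. Hence $G$ is the group of all homeomorphisms permuting the sets $g\Sigma $.

If $M$ has rank larger than one, one may also take for $R$ the set of pairs at any one given positive arithmetic distance; compare \cite{Chow, Takeuchi}.

\subsection{The split standard Grassmannians}

Let $M$ be the Grassmannian of $m$-dimensional subspaces of $\mathbb{F}^{2m}$, where $\mathbb{F}=\R$, $\mathbb{C}$ or $\mathbb{H}$, and suppose that $\dim M\geq 2$. Four pairwise complementary subspaces can be written as $P$, $Q$ and the graphs of two isomorphisms $T_{1},T_{2}:P\rightarrow Q$. Their cross ratio is the conjugacy class of $T_{1}^{-1}T_{2}$. Any nonempty proper subset of the set of all cross ratios defines a nontrivial invariant relation. So a local homeomorphism is in $G$ as soon as it preserves a single value of the cross ratio, or the condition that its spectral radius be smaller than $2$.

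\subsection{The sphere}

Let $n\geq 2$ and let $H$ be a group of homeomorphisms of $S^{n}$ containing $SO_{n+1}$. Twins are equal or antipodal. By the classification of symmetric $R$-spaces, those covered by the round sphere are the conformal sphere and the real projective space. Hence Theorem \ref{Cuatro} leaves exactly five possibilities.

\smallskip

a) $H$ is $SO_{n+1}$ or $O_{n+1}$.

b) $H$ is the group of conformal maps or its identity component.

c) $H$ is the group of projective maps $x\mapsto Ax/|Ax|$, with $A\in GL(n+1,\R)$, or its identity component.

d) $H$ commutes with the antipodal map and, for every $k$, it is transitive on the $k$-tuples with no two entries equal or antipodal.

e) $H$ is $k$-transitive for every $k$.

\smallskip

For $n=2$ this determines the degrees of transitivity of all the groups considered in \cite{KT}.

\subsection{Compact Lie groups}

Let $K$ be a compact connected simple Lie group with trivial center, with the action of $K\times K$ by left and right translations. Twins are equal. If $K$ is exceptional, then it does not cover any symmetric $R$-space. So a homeomorphism of $K$ is either an isometry of the bi-invariant metric, or it generates with the translations a group which is $k$-transitive for every $k$. The intermediate case of Theorem \ref{Cuatro} does occur for $Sp_{m}$, on which $Sp_{m,m}$ acts by birational transformations.

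\subsection{On the hypotheses}

The condition $\dim M\geq 2$ cannot be dropped, since all the orientation preserving homeomorphisms of the circle preserve the cyclic order. Neither can primitivity, as one sees from $SO_{3}\times SO_{3}$ inside the group of product homeomorphisms of $S^{2}\times S^{2}$. Finally, some regularity is needed in Theorem \ref{Dos}: a discontinuous field automorphism of $\mathbb{C}$ induces a bijection of the complex projective plane which preserves collinearity and is not in $G$.

\end{document}
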